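\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Abort}{\mathit{Abort}}
\newcommand{\Rule}{\mathit{Rule}}
\newcommand{\Flag}{\mathit{Flag}}
\newcommand{\Start}{\mathit{Start}}

\title{Testing the I.I.D.\ Random Utility Model on a Fixed Finite Set of Alternatives is Highly Undecidable}
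\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard model of discrete choice adds independent and identically distributed shocks to the utilities of the alternatives and selects the maximum. Which choice probabilities this model can produce, when the shock distribution is unknown, is a basic question of stochastic choice theory. We show that no algorithm answers it. For a \emph{fixed} finite set of alternatives and rational data on all menus, the problem is $\Sigma_1^1$-complete, and deciding whether the data are a limit of such models is $\Pi_1^0$-complete. In particular, neither the model nor its closure is described by finitely many polynomial conditions.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Random utility models explain the variability of observed choices by random fluctuations in the values of the alternatives. They go back to Thurstone \cite{Thurstone}, and they underlie much of psychometrics and of the empirical analysis of demand \cite{McFadden}. The first question about any such model is which data it can explain. When the joint distribution of the utilities is unrestricted, the answer is classical. Block and Marschak \cite{BM} found a finite system of linear inequalities that the choice probabilities must satisfy, and Falmagne \cite{Falmagne} proved that this system is also sufficient (see also \cite{BP,MR}). This makes the unrestricted model testable, and statistical tests are available \cite{KS}.

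Most models used in practice have more structure. An alternative $a$ has the random utility $u_a+\varepsilon_a$, where $u_a$ is a constant and the shocks $\varepsilon_a$ are \emph{independent and identically distributed} (i.i.d.). Gumbel shocks give the logit model, Gaussian shocks give Thurstone's Case~V, and leaving the distribution unspecified gives the semiparametric model studied by Manski \cite{Manski}. Independent shocks have been studied since the 1960s \cite{BM,LS}. Yet, to our knowledge, no counterpart of Falmagne's theorem has been found for the i.i.d.\ model on a finite set of alternatives, and it was not known whether any algorithm can check that given choice probabilities are consistent with it. We prove that there is no such algorithm, even when the number of alternatives is fixed.

\medskip\noindent
\textbf{Related work.}
Particular shock distributions are well understood. For example, Yellott \cite{Yellott} showed that, in the presence of three or more alternatives, Luce's choice axiom singles out the Gumbel distribution. For an unknown distribution, the best known restriction is Manski's \emph{rank-order property} \cite{Manski}, which says that choice probabilities are ordered in the same way as the utilities. Representations by independent utilities that need not be identically distributed are studied by Suck \cite{Suck}. A textbook account of the area is \cite{Strzalecki}. The closest negative result that we know of is due to Mbakop \cite{Mbakop}, who shows that in a related discrete choice model with conditionally i.i.d.\ shocks, the identified set is not described by finitely many \emph{linear} inequalities. Results of this kind leave room for nonlinear characterizations and for decision procedures.

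Our proof uses several known techniques. The high undecidability of recurrence problems is due to Harel \cite{Harel}. Chodil and Ku\v{c}era \cite{CK} reduce recurrence for counter machines to satisfiability in a probabilistic logic. They store counter values in probabilities and use extremality to prevent these values from being blurred by averaging, and our reduction has the same overall scheme. Forcing a pointwise identity by a vanishing sum of squares is standard in the theory of graph limits \cite{LSz,HN}. The rank argument in Section~\ref{sec-hide} is in the spirit of Krener's accessibility theorem \cite{Krener}.

\medskip\noindent
\textbf{Our contribution.}
We show that for every sufficiently large fixed number $N$ of alternatives, deciding whether rational choice probabilities have an i.i.d.\ representation is $\Sigma_1^1$-complete. The data are strictly positive and are given for all menus. The problem remains undecidable if the utilities are known, or if the shocks must have a continuous positive density with exponential tails. Passing to the closure of the model does not help either: it is $\Pi_1^0$-complete to decide whether the data can be matched with arbitrarily small error. As a consequence, neither the model nor its closure is semialgebraic, or definable in any o-minimal structure.

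There are two main technical ingredients. The first is a way of writing a computation into the density of the shocks so that its steps are enforced by finitely many choice probabilities (Sections~\ref{sec-simulate} and~\ref{sec-construct}). The second is Theorem~\ref{thm-hide}, which shows that the effect of an arbitrary computation of small mass on the choice probabilities can be cancelled \emph{exactly}. It allows us to write down the data without knowing the computation. The number $N$ produced by our proof is large, and we make no attempt to optimize it.

\section{Preliminaries}
\label{sec-prelim}

We write $\N=\{0,1,\ldots\}$. The symbols $\Pi_1^0$ and $\Sigma_1^1$ refer to the arithmetical and analytical hierarchies \cite{Rogers}, and hardness is meant under many-one reductions. Distances between finite vectors are measured in the maximum norm.

\subsection{The I.I.D.\ Random Utility Model}

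Let $A$ be a set of $N$ \emph{alternatives} and let $\Omega=\{(a,M)\mid a\in M\subseteq A\}$. A \emph{stochastic choice function} is a vector $\rho\in[0,1]^\Omega$ such that $\sum_{a\in M}\rho(a,M)=1$ for every non-empty menu $M\subseteq A$. We write $\rho(a\succ b)=\rho(a,\{a,b\})$ for $a\neq b$, and we put $\rho(a\succ a)=\frac12$.

\begin{definition}
A \emph{representation} of a stochastic choice function $\rho$ is a pair $(u,\nu)$, where $u\in\R^A$ and $\nu$ is a Borel probability measure on $\R$, such that for independent shocks $\varepsilon_a$ with law $\nu$ and all $(a,M)\in\Omega$,
\[
  \rho(a,M)=\Prob\big(u_a+\varepsilon_a>u_b+\varepsilon_b \text{ for all } b\in M\smallsetminus\{a\}\big).
\]
The set of stochastic choice functions that have a representation is denoted by $\I_N$, and its closure by $\overline{\I}_N$.
\end{definition}

If $\nu$ has no atoms and $F$ is its distribution function, then
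\begin{equation}
\label{eq-choice}
  \rho(a,M)=\int_\R\ \prod_{b\in M\smallsetminus\{a\}}F(x-u_b)\ dF(x-u_a).
\end{equation}
The elements of $\I_N$ with an atomless representation are dense in $\I_N$. Indeed, ties have probability zero in every representation, because the choice probabilities sum to one. So adding a small independent uniform variable to each shock changes $\rho$ arbitrarily little.

\subsection{Non-Deterministic Counter Machines}

A \emph{counter machine} $\M$ has states $1,\ldots,m$, some of which are \emph{designated}, counters $c_1,\ldots,c_k$ ranging over $\N$, where $k\ge2$, and a finite set $T$ of \emph{transitions}. A transition $(\ell,\mathit{op},i,\ell')$ changes the state from $\ell$ to $\ell'$ and applies $\mathit{op}\in\{\mathit{inc},\mathit{dec},\mathit{zero}\}$ to $c_i$. The operation $\mathit{inc}$ adds one. The operation $\mathit{dec}$ subtracts one and is enabled only if $c_i>0$. The operation $\mathit{zero}$ changes nothing and is enabled only if $c_i=0$.

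On input $n\in\N$, the machine starts in state $1$ with $c_1=n$ and all other counters zero. A \emph{path} is a finite or infinite sequence of steps from this configuration. A \emph{computation} is an infinite path, and it is \emph{recurrent} if it enters designated states infinitely often. By adding two states, we assume that the only transitions leaving the states $1$ and $2$ are $(1,\mathit{zero},2,2)$ and $(2,\mathit{zero},2,3)$. Thus the first two steps are always the same. The next proposition is standard, and we recall its proof in Appendix~\ref{app-machines}.

\begin{proposition}
\label{prop-machines}
There is a counter machine $\M_1$ for which the set of inputs with a recurrent computation is $\Sigma_1^1$-hard. There is a counter machine $\M_2$, all of whose states are designated, for which the set of inputs with a computation is $\Pi_1^0$-hard.
\end{proposition}

\section{Simulating Counter Machines by Choice Probabilities}
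\label{sec-simulate}

In Sections~\ref{sec-simulate}--\ref{sec-construct}, we fix a counter machine $\M$ and the constants
\[
 K=k+3,\qquad L=12K+12,\qquad C=6K+\tfrac{35}{2},\qquad r=2L,\qquad d=12+4|T|.
\]
We also fix $N\ge(r+1)(d+1)$ and divide $A$ into \emph{levels} $0,\ldots,r$, each containing at least $d+1$ alternatives. The level of $a$ is denoted by $\lev(a)$.

For every input $n$, we construct a stochastic choice function $\rho_n$ that has a representation if and only if $\M$ has a recurrent computation on $n$. In the intended representation, $u_a=-\lev(a)$ and the computation is written from left to right into the density of the shocks.

\subsection{Representing the configurations of $\M$}

A \emph{code} of the configuration $(\ell,c_1,\ldots,c_k)$ is a vector
\[
  z=\Big(q,\ \phi,\ \tfrac{\ell}{m+1},\ \tfrac12 3^{-c_1},\ \ldots,\ \tfrac12 3^{-c_k}\Big)\in(0,1)^K ,
\]
where $q\in(0,\frac12]$ is the \emph{rate} and $\phi\in\{\frac14,\frac12\}$ is the \emph{flag}.

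For a transition $e=(\ell,\mathit{op},i,\ell')$, the \emph{guard} of $e$ consists of the equation $z_3=\ell/(m+1)$, together with $z_{3+i}=\frac12$ if $\mathit{op}=\mathit{zero}$. The \emph{update} of $e$ is the affine map $U_e:\R^K\to\R^K$ that
\begin{itemize}
\item replaces $z_1$ with $\frac12$ if $\ell'$ is designated, and with $z_1/2$ otherwise;
\item replaces $z_2$ with $\frac12$ and $z_3$ with $\ell'/(m+1)$;
\item divides $z_{3+i}$ by $3$ if $\mathit{op}=\mathit{inc}$, and multiplies it by $3$ if $\mathit{op}=\mathit{dec}$;
\end{itemize}
and keeps the other coordinates. Decrementing a zero counter would produce the value $\frac32$. Hence, if $z$ is a code of a configuration, then $e$ is enabled if and only if $z$ satisfies the guard and no coordinate of $U_ez$ exceeds $1$. In that case, $U_ez$ is a code of the next configuration.

Consider a path with transitions $e_0,e_1,\ldots$ Let $z^0$ be the code of the initial configuration with rate and flag $\frac12$, let $z^{t+1}=U_{e_t}z^t$, and let $q_t=z^t_1$. Given $s_0>0$, we define the \emph{scales} $s_t$ and the \emph{budgets} $R_t$ by
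\begin{equation}
\label{eq-scales}
  s_{t+1}=s_t\,\frac{q_{t+1}(1-q_t)}{q_t},\qquad R_t=\frac{Cs_t}{q_t}.
\end{equation}
Then $R_0=2Cs_0$ and $R_{t+1}=(1-q_t)R_t=R_t-Cs_t$. Along a recurrent computation, $q_t=\frac12$ infinitely often. Along any other computation, $q_t$ is eventually halved at every step, so $\sum_tq_t<\infty$. Therefore
\begin{equation}
\label{eq-recurrent}
  \text{a computation is recurrent if and only if } \lim_{t\to\infty}R_t=0 .
\end{equation}

\subsection{Representing a path by a density}

The \emph{cells} are the intervals $[6c,6c+6]$ with $c\in\Z$. Suppose that every cell has a real \emph{height} $h_c$ and is either \emph{plain} or \emph{marked}. Let $\lambda_c=1$ for plain cells and $\lambda_c=2$ for marked cells. These data define a continuous function that moves linearly from $h_{c-1}$ to $h_c$ on $[6c,6c+\lambda_c]$ and equals $h_c$ on $[6c+\lambda_c,6c+6]$.

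A \emph{segment} is a finite or infinite string of consecutive cells with absolutely summable heights, whose first cell (if there is one) is plain. We identify a segment with the function obtained by making all other cells plain and of height zero. Its \emph{mass} is the integral of this function, which equals
\[
  6\sum_c h_c+\tfrac12\sum_{c\text{ marked}}(h_{c-1}-h_c).
\]
Concatenating segments amounts to adding their functions.

The \emph{frame} with scale $s>0$ and code $z$ is the segment of $2K+2$ cells with heights
\[
  s,\quad 2s,\quad sz_1,\quad s(1-z_1),\quad\ldots,\quad sz_K,\quad s(1-z_K),
\]
in which only the second cell is marked. It has length $L$ and mass $Cs$. A path is represented by the concatenation of the frames $(s_t,z^t)$. By~\eqref{eq-recurrent}, the frames of a computation have total mass $R_0$ exactly when the computation is recurrent.

We use two kinds of \emph{tokens}.
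\begin{itemize}
\item A \emph{blank} is a single plain cell of height $1$.
\item An \emph{aborted run} consists of the frames $(s_0,z^0),\ldots,(s_t,z^t)$ of a finite path on any input, with $s_0=1$, followed by one plain cell of height $2R_t$.
\end{itemize}
A \emph{word} is a segment obtained by concatenating tokens, each multiplied by a real \emph{coefficient}. Coefficients may be zero or negative. All tokens have rational heights.

\subsection{Simulating a computational step of $\M$}
\label{sec-obstacle}

By~\eqref{eq-choice}, the choice probabilities for the utilities $u_a=-\lev(a)$ are integrals of monomials along the curve $x\mapsto(F(x),F(x+1),\ldots,F(x+r))$. A point of this curve sees a window of length $2L$, which is enough to compare a frame with its successor. If the data say that a non-negative polynomial has integral zero, then the polynomial vanishes on the whole curve. In this way we can force every frame to be followed by a correct successor, or by the heavy cell that ends an aborted run. We place the first frame so that the probability mass to its right equals its budget. Then the heavy cell never fits, and the remaining mass can be used up only by a recurrent computation.

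There is an obstacle to this plan. We must specify \emph{every} choice probability, and these numbers depend on the entire computation, which we do not know. The next section removes the obstacle.

\section{Hiding a Computation in Fixed Choice Probabilities}
\label{sec-hide}

For $f\in L^1(\R)$, not necessarily non-negative, let $F(x)=\int_{-\infty}^xf$ and define $\mu(f)\in\R^\Omega$ by
\[
  \mu(f)(a,M)=\int_\R\ \prod_{b\in M\smallsetminus\{a\}}F(x+\lev(b))\ f(x+\lev(a))\,dx .
\]
If $f$ is a probability density, then $\mu(f)$ is the stochastic choice function represented by the utilities $u_a=-\lev(a)$ and the density $f$.

\begin{lemma}
\label{lem-mu}
The map $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] It is a continuous polynomial map on $L^1(\R)$, Lipschitz on bounded sets and invariant under translations of $f$.
\item[(b)] We have $\sum_{a\in M}\mu(f)(a,M)=(\int f)^{|M|}$. For $a\ne b$, the number $\mu(f)(a,\{a,b\})$ depends only on $f$ and $\lev(b)-\lev(a)$.
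\item[(c)] Let $\psi\in L^1(\R)$ be supported in $[x_1,x_2]$ with $\int\psi=0$. Then $\mu(f+\psi)-\mu(f)$ depends only on $\psi$ and on the restriction of $F$ to $[x_1-r,x_2+r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every coordinate of $\mu$ is the diagonal of a bounded multilinear form, because $|F|\le\|f\|_1$. This gives~(a), where the invariance follows by substitution. The sum in~(b) is the integral of the derivative of $\prod_{a\in M}F(x+\lev(a))$, and the second claim again follows by substitution. For~(c), the integrand at $x$ involves only $F$ and $f$ on $[x,x+r]$. Adding $\psi$ changes neither function outside $[x_1,x_2]$.
\end{proof}

Let $\W$ be the set of finite words of mass $1$, and let $\overline\W$ be its closure in $L^1(\R)$. Let $\Aff\subseteq\R^\Omega$ be the affine hull of $\mu(\W)$, and let $V$ be the vector space of differences of points of $\Aff$. Since $\Aff$ is closed, $\mu(\overline\W)\subseteq\Aff$. Every infinite word of mass $1$ that contains a blank belongs to $\overline\W$: truncate it, and restore the mass by changing the coefficient of that blank. We write $\mu'(f)\varphi$ for the derivative of $\mu$ at $f$ in the direction $\varphi$.

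\begin{lemma}
\label{lem-rank}
There is a two-way infinite word $f^*$ of mass $1$ with positive rational coefficients such that:
\begin{enumerate}
\item[(a)] outside a finite part, $f^*$ consists of blanks whose heights are halved at each step outwards;
\item[(b)] there are finite linear combinations $\varphi_1,\ldots,\varphi_D$ of the tokens of $f^*$, each of mass $0$, for which the vectors $\mu'(f^*)\varphi_1,\ldots,\mu'(f^*)\varphi_D$ form a basis of $V$;
\item[(c)] the vector $\beta=\mu(f^*)$ is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(f,\varphi)$ a \emph{pair} if $f$ and $\varphi$ arise from the same finite string of tokens by two choices of coefficients, and have masses $1$ and $0$, respectively. Let $V'$ be the span of $\mu'(f)\varphi$ over all pairs. Since $f+\theta\varphi\in\W$ for all $\theta\in\R$, we have $V'\subseteq V$. Conversely, let $f\in\W$. Append a blank with coefficient $0$, and move the coefficients linearly to the word $f_0$ in which this blank has coefficient $\frac16$ and all other coefficients are zero. Integrating the derivative gives $\mu(f)-\mu(f_0)\in V'$. By translation invariance, $\mu(f_0)$ does not depend on $f$. Hence $V'=V$.

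Choose pairs $(f_1,\varphi_1),\ldots,(f_D,\varphi_D)$ whose vectors $\mu'(f_i)\varphi_i$ form a basis of $V$. Linear independence is an open condition and tokens have rational masses, so we may take the coefficients of each $f_i$ to be rational. Concatenate $f_1,\ldots,f_D$, inserting between any two neighbours $r$ blanks with coefficient $0$, one blank with coefficient $-\frac16$, and another $r$ blanks with coefficient $0$. The resulting word $f^\flat$ has mass $1$. We translate each $\varphi_i$ together with $f_i$. Each negative blank resets the antiderivative to zero, so the antiderivatives of $f^\flat$ and $f_i$ agree within distance $r$ of the support of the tokens of $f_i$. Lemma~\ref{lem-mu}(c) gives $\mu'(f^\flat)\varphi_i=\mu'(f_i)\varphi_i$.

It remains to make the coefficients positive. Extend the string of tokens of $f^\flat$ by infinitely many blanks on both sides. On this string, choose a word $f^\sharp$ of mass $1$ with positive rational coefficients that satisfies~(a). Let $f^\theta=(1-\theta)f^\sharp+\theta f^\flat$. All lines $f^\theta+\R\varphi_i$ lie in $\overline\W$, so the vectors $\mu'(f^\theta)\varphi_i$ belong to $V$. Their determinant in $V$ is a polynomial in $\theta$ that does not vanish at $\theta=1$. Hence it is non-zero at all sufficiently small rational $\theta>0$. For such $\theta$, the coefficients of $f^\theta$ are also positive, because $f^\flat$ has only finitely many non-zero coefficients. We put $f^*=f^\theta$, which gives~(a) and~(b).

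For~(c), observe that on every interval between consecutive integers, $f^*$ and its antiderivative $F^*$ are polynomials with rational coefficients. Far to the left, $f^*$ and $F^*$ are halved by a shift of length $6$. Far to the right, the same holds for $f^*$ and $1-F^*$. So each integral defining $\beta$ is a rational number plus finitely many geometric series with rational terms.
\end{proof}

We fix $f^*$ and $\beta$ from now on. The next theorem is what makes the definition of $\rho_n$ possible.

\begin{theorem}
\label{thm-hide}
There is $\eta_0\in(0,\frac12]$ with the following property. Let $g$ be a non-negative segment of mass $\eta\in(0,\eta_0]$ that has a first cell and is an $L^1$-limit of finite words starting at this cell. Then one can prepend to $g$ a left-infinite word with positive coefficients so that the resulting segment $f$ has mass $1$ and $\mu(f)=\beta$. Far to the left, this word consists of blanks whose heights are halved at each step outwards.
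\end{theorem}
\begin{proof}
For $\tau\in\R^D$, let $\varphi_\tau=\sum_i\tau_i\varphi_i$ and $\Theta(\tau)=\mu(f^*+\varphi_\tau)\in\Aff$. By Lemma~\ref{lem-rank}(b) and the inverse function theorem, there are a closed ball $B$ around $0$ and $\kappa>0$ such that $\Theta$ maps $B$ homeomorphically onto a set containing all points of $\Aff$ within distance $\kappa$ of $\beta$. We take $B$ so small that $\frac12f^*+\varphi_\tau$ has positive coefficients for all $\tau\in B$. By Lemma~\ref{lem-mu}(a), we can choose $\eta_0\le\frac12$ so that $\mu$ differs by at most $\kappa$ on any two probability densities at $L^1$-distance at most $2\eta_0$.

Let $g$ be as in the statement. Cut $f^*$ between two tokens, so far to the right that the removed part has mass $\eta'\le\eta$ and contains no token used by $\varphi_1,\ldots,\varphi_D$. Multiply the remaining part by $(1-\eta)/(1-\eta')\in[\frac12,1]$ and append $g$. The resulting segment $\tilde f$ has mass $1$, and
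\[
  \|\tilde f-f^*\|_1\le(\eta-\eta')+\eta'+\eta=2\eta .
\]
For $\tau\in B$, the function $\tilde f+\varphi_\tau$ is a probability density. It belongs to $\overline\W$, as we see by truncating the left tail, replacing $g$ with a finite word, and restoring the mass on a blank. Therefore $\tilde\Theta(\tau)=\mu(\tilde f+\varphi_\tau)$ lies in $\Aff$, at distance at most $\kappa$ from $\Theta(\tau)$. It follows that
\[
  \tau\ \mapsto\ \Theta^{-1}\big(\beta+\Theta(\tau)-\tilde\Theta(\tau)\big)
\]
is a well-defined continuous map from $B$ to $B$. By Brouwer's theorem, it has a fixed point $\tau$. Then $\tilde\Theta(\tau)=\beta$, and we put $f=\tilde f+\varphi_\tau$.
\end{proof}

Note that $\beta$ and $\eta_0$ do not depend on $g$.

\section{Constructing the Choice Function $\rho_n$}
\label{sec-construct}

\subsection{Reading a frame}

We work with polynomials in the variables $y_0,\ldots,y_r$. Put $w_j=y_{j+1}-y_j$ and, for $1\le i\le K$,
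\[
  \sigma=w_0,\qquad \zeta_i=w_{12i},\qquad \bar\zeta_i=w_{12i+6},\qquad
  \pi=2y_0-y_5+\tfrac72\sigma,\qquad E=\prod_{j=0}^3(w_{j+1}-w_j).
\]
These polynomials involve only $y_0,\ldots,y_L$. For any polynomial $Q$ in $y_0,\ldots,y_L$, we obtain $Q^+$ by replacing every $y_j$ with $y_{j+L}$. The \emph{window} of $f$ at $x$ is the point $(F(x),F(x+1),\ldots,F(x+r))$. The polynomial $E$ detects the windows that are aligned with a frame.

\begin{lemma}
\label{lem-read}
Let $f$ be a segment in which every marked cell is the second cell of a frame. Then $E$ is non-zero at the window at $x$ if and only if $x\in(p+4,p+5)$, where $p$ is the left end of a frame. If this frame has scale $s$ and code $z$, then at this window:
\begin{enumerate}
\item[(a)] $\sigma=s$, $\zeta_i=sz_i$, $\bar\zeta_i=s(1-z_i)$, and $\sigma^+$ is the height of the cell following the frame;
\item[(b)] $w_0/s,\ldots,w_4/s$ depend only on $x-p$;
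\item[(c)] $\pi$ is the mass of the part of $f$ preceding the frame.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $w_{j+1}-w_j=\Delta(x+j)$, where $\Delta(\xi)=\int_\xi^{\xi+1}(f(v+1)-f(v))\,dv$. This vanishes if $f$ is constant on $[\xi,\xi+2]$. So $\Delta$ is zero outside the open intervals $(6c-2,6c+\lambda_c)$, and any two of these intervals are at distance at least $2$. If $E\ne0$, then the four points $x,\ldots,x+3$ lie in one interval, whose length must exceed $3$. Hence the cell $c$ is marked and $x\in(6c-2,6c-1)=(p+4,p+5)$.

Conversely, let $x\in(p+4,p+5)$. On $[p+4,p+10]$, the function $f/s$ equals $1$ up to $p+6$, grows linearly to $2$ at $p+8$, and then stays constant. This gives~(b) and $\Delta(x+j)>0$ for $j=0,\ldots,3$, so $E\ne0$. For $c\ge0$, the interval $[x+6c,x+6c+1]$ lies in the flat part of the cell starting at $p+6c$. So $w_{6c}$ is the height of that cell, which gives~(a). Finally, let $P$ be the mass preceding the frame. Then $F(p+6)=P+\frac{11}2s$, and
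\[
  y_0=F(p+6)-s(p+6-x),\qquad y_5=F(p+6)+3s+2s(x-p-3).
\]
Hence $2y_0-y_5=F(p+6)-9s=P-\frac72s$, which is~(c).
\end{proof}

\subsection{The polynomials $\Rule$, $\Flag$ and $\Start_n$}

For a transition $e$, consider the following equations, in which $z$ stands for $(\zeta_1,\ldots,\zeta_K)/\sigma$:
\begin{enumerate}
\item[(S1)] the guard of $e$, applied to $z$;
\item[(S2)] $\sigma^+z_1=\sigma\,(U_ez)_1\,(1-z_1)$;
\item[(S3)] $\zeta_i^+=\sigma^+(U_ez)_i$ and $\bar\zeta_i^+=\sigma^+-\zeta_i^+$, for $1\le i\le K$;
\item[(S4)] $\sigma w_j^+=\sigma^+w_j$, for $0\le j\le4$;
\item[(S5)] $\pi^+=\pi+C\sigma$.
\end{enumerate}
After multiplying (S1)--(S3) by $\sigma$, all of them are polynomial equations of degree at most two. Let $\Step_e$ be the sum of the squared differences of their two sides. We put
\[
  \Abort=(\sigma^+\zeta_1-2C\sigma^2)^2,\qquad
  \Rule=E^2\cdot\Abort\cdot\prod_{e\in T}\Step_e,\qquad
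  \Flag=E^2\,(2\zeta_2-\sigma)^2 .
\]
Let $s>0$ be a small rational constant, fixed below. Let $\hat z$ be the code of the initial configuration on input $n$, with rate $\frac12$ and flag $\frac14$. We put
\[
  \Start_n=\Flag\cdot\Big((\sigma-s)^2+\sum_{i=1}^K(\zeta_i-s\hat z_i)^2+(\pi-1+2Cs)^2\Big).
\]
The polynomials $\Rule$, $\Flag$ and $\Start_n$ are non-negative and have degree at most $d$.

For every monomial $y^\alpha$ of degree at most $d$ and every level $j$, fix an alternative $a_{\alpha,j}$ of level $j$ and a menu $M_{\alpha,j}$ that consists of $a_{\alpha,j}$ and exactly $\alpha_i$ further alternatives of each level $i$. For a polynomial $Q=\sum_\alpha Q_\alpha y^\alpha$ of degree at most $d$, define the linear functional
\[
  \Lambda_Q(\rho)=\sum_\alpha Q_\alpha\sum_{j=0}^r\rho(a_{\alpha,j},M_{\alpha,j}).
\]
By the definition of $\mu$, for every $f\in L^1(\R)$,
\begin{equation}
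\label{eq-functional}
  \Lambda_Q(\mu(f))=\int_\R Q\big(F(x),\ldots,F(x+r)\big)\sum_{j=0}^rf(x+j)\,dx .
\end{equation}

\subsection{The definition of $\rho_n$}

Let $\eta=(6L+2C)s$, where $s$ is so small that $\eta\le\eta_0$. The \emph{buffer} is the word consisting of $L$ blanks with coefficient $s$. Let $f_n$ be the word consisting of
\begin{itemize}
\item one blank with coefficient $(1-\eta)/6$,
\item the buffer, and
\item the aborted run of the first two steps of $\M$ on input $n$, with coefficient $s$.
\end{itemize}
We place $f_n$ so that its first frame starts at $0$. The mass preceding this frame is $1-2Cs$. Let $\psi$ be the function whose addition changes the flag of this frame from $\frac12$ to $\frac14$. It lowers one cell and raises the next one by $s/4$. Thus $\int\psi=0$, $\|\psi\|_1\le3s$, and $\psi$ is supported in $[24,37]$. We define
\[
  \rho_n=\beta+\mu(f_n+\psi)-\mu(f_n).
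\]
Since $f^*$ is a positive density, all entries of $\beta$ are positive, and $\beta(a\succ b)>\frac12$ whenever $\lev(a)<\lev(b)$. The norms $\|f_n\|_1$ are bounded independently of $n$ and $s$. By Lemma~\ref{lem-mu}(a), $\rho_n\to\beta$ as $s\to0$, uniformly in $n$. We fix $s$ so that every $\rho_n$ satisfies the same strict inequalities as $\beta$.

\begin{lemma}
\label{lem-data}
The vectors $\rho_n$ have the following properties.
\begin{enumerate}
\item[(a)] There is a polynomial map $\Phi:\R\to\R^\Omega$ with rational coefficients such that $\rho_n=\Phi(3^{-n})$ for all $n$.
\item[(b)] Every $\rho_n$ is a stochastic choice function with positive entries. The number $\rho_n(a\succ b)$ depends only on $\lev(b)-\lev(a)$, and it is at least $\frac12$ if $\lev(a)\le\lev(b)$.
\item[(c)] $\Lambda_{\Rule}(\rho_n)=\Lambda_{\Start_n}(\rho_n)=0$ and $\Lambda_{\Flag}(\rho_n)>0$.
\end{enumerate}
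\end{lemma}
\begin{proof}
The first two steps do not involve $c_1$. So the heights of $f_n$ are affine functions of $3^{-n}$ with rational coefficients, and the positions of its cells do not depend on $n$. Together with Lemma~\ref{lem-rank}(c), this gives~(a). Item~(b) follows from Lemma~\ref{lem-mu}(b), the equality $\int\psi=0$, and the choice of $s$.

For~(c), consider a window of $f^*$, $f_n$ or $f_n+\psi$ at which $E\ne0$. By Lemma~\ref{lem-read}, it is aligned with a frame of an aborted run. If this frame is the last one of the run, then $\Abort=0$. Otherwise, the run continues by a transition $e$, and (S1)--(S5) hold by~\eqref{eq-scales} and Lemma~\ref{lem-read}. Here we use that neither the guard nor $U_e$ depends on the flag. So $\Rule$ vanishes at all windows of the three functions.

The polynomial $\Flag$ vanishes at all windows of $f^*$ and $f_n$, and hence so does $\Start_n$. For $f_n+\psi$, it is non-zero exactly at the windows at $x\in(4,5)$. At these windows, the second factor of $\Start_n$ vanishes and $\sum_j(f_n+\psi)(x+j)>0$. Now~(c) follows from~\eqref{eq-functional} and linearity.
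\end{proof}

The constants $\beta$ and $s$ are shown to exist, but we do not compute them. They depend only on $\M$ and the division of $A$ into levels, so the map $n\mapsto\rho_n$ is computable by Lemma~\ref{lem-data}(a).

\subsection{The correctness of the construction}

\begin{proposition}
\label{prop-complete}
If $\M$ has a recurrent computation on input $n$, then $\rho_n$ has a representation with $u_a=-\lev(a)$ and a continuous, everywhere positive density. If all states of $\M$ are designated, this density can be chosen to decay exponentially in both directions.
\end{proposition}
\begin{proof}
Let $g$ consist of the buffer followed by all frames of the computation, with $s_0=s$. By~\eqref{eq-recurrent}, its mass is $6Ls+R_0=\eta$. Aborting the computation after the frame $t$ gives a finite word at $L^1$-distance at most $R_{t+1}+12R_t$ from $g$, and this distance tends to $0$. Theorem~\ref{thm-hide} yields a segment $f$ of mass $1$ that ends with $g$ and satisfies $\mu(f)=\beta$. Translate $f$ so that the first frame of $g$ starts at $0$.

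The functions $f$ and $f_n$ share the buffer and the three frames that follow it. In both of them, the mass preceding these frames is $1-2Cs$. So their antiderivatives agree on $[-2L,3L]$, which contains $[24-r,37+r]$. By Lemma~\ref{lem-mu}(c),
\[
  \mu(f+\psi)=\mu(f)+\mu(f_n+\psi)-\mu(f_n)=\rho_n .
\]
All cells of $f+\psi$ have positive heights, so it is a continuous positive probability density. Its left tail decays exponentially. If all states are designated, then $q_t=\frac12$ and $s_t=2^{-t}s$ for all $t$, so the right tail decays exponentially too.
\end{proof}

For the converse, we must handle arbitrary utilities, arbitrary shock distributions, and limits of representations. The following lemma covers all of them.

\begin{lemma}
\label{lem-curve}
For every $\rho\in\overline\I_N$, there is a Lipschitz, coordinatewise non-decreasing curve $\gamma:[0,N]\to[0,1]^A$ from $(0,\ldots,0)$ to $(1,\ldots,1)$ such that:
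\begin{enumerate}
\item[(a)] $\rho(a,M)=\int\prod_{b\in M\smallsetminus\{a\}}\gamma_b\,d\gamma_a$ for all $(a,M)\in\Omega$;
\item[(b)] if $\gamma_a(\theta)<\gamma_{a'}(\theta')$ and $\gamma_b(\theta)>\gamma_{b'}(\theta')$ for some $\theta,\theta'$, then $\rho(a\succ b)>\rho(a'\succ b')$.
\end{enumerate}
If $\rho$ has an atomless representation with utilities $u$ and distribution function $F$, then $\gamma$ can be chosen with the image $\{(F(x-u_a))_{a\in A}\mid x\in[-\infty,\infty]\}$.
\end{lemma}
\begin{proof}
First suppose that $\rho$ has an atomless representation. Parametrize the stated image by the sum of the coordinates. Every $\gamma_a$ is then $1$-Lipschitz, and (a) is~\eqref{eq-choice}. Assume that both inequalities in~(b) hold with a margin of at least $\delta>0$. Then $\theta$ and $\theta'$ correspond to finite points $x$ and $x'$. For independent shocks $\varepsilon,\varepsilon'$, the event
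\[
  x-u_a<\varepsilon\le x'-u_{a'}\quad\text{and}\quad x'-u_{b'}<\varepsilon'\le x-u_b
\]
has probability at least $\delta^2$, and it implies $u_{a'}-u_{b'}<\varepsilon'-\varepsilon<u_a-u_b$. We have $\rho(a\succ b)=\Prob(\varepsilon'-\varepsilon<u_a-u_b)$, also when $a=b$. Therefore $\rho(a\succ b)\ge\rho(a'\succ b')+\delta^2$.

In general, $\rho$ is a limit of functions with atomless representations. Along a subsequence, their curves converge uniformly by the Arzel\`a--Ascoli theorem, and the derivatives converge weak-$*$ in $L^\infty$. So (a) holds for the limit curve. Two strict inequalities for the limit curve hold with a common margin for all late terms of the subsequence, and the bound above gives~(b).
\end{proof}

\begin{proposition}
\label{prop-sound}
If $\rho_n\in\overline\I_N$, then $\M$ has a computation on input $n$. If $\rho_n\in\I_N$, then $\M$ has a recurrent computation on input $n$.
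\end{proposition}
\begin{proof}
Let $\gamma$ be a curve for $\rho_n$ given by Lemma~\ref{lem-curve}. We proceed in four steps.

\smallskip\noindent
\emph{Step 1: the shape of the curve.}
If $\lev(a')\le\lev(b')$, then $\gamma_{a'}\le\gamma_{b'}$. Otherwise, there are $\theta,\theta'$ and $a$ with $\gamma_{b'}(\theta')<\gamma_a(\theta)<\gamma_{a'}(\theta')$, because $\gamma_a$ takes all values in $[0,1]$. Lemma~\ref{lem-curve}(b) with $b=a$ then gives $\frac12>\rho_n(a'\succ b')$, contrary to Lemma~\ref{lem-data}(b).

In particular, all alternatives of level $j$ have the same coordinate, which we call $y_j$. Let $\Gamma\subseteq[0,1]^{r+1}$ be the image of the curve $(y_0,\ldots,y_r)$. On $\Gamma$ we have $y_0\le\cdots\le y_r$, so all $w_j$ are non-negative. The sum $S=\sum_jy_j$ maps $\Gamma$ homeomorphically onto $[0,r+1]$, and Lemma~\ref{lem-curve}(a) gives $\Lambda_Q(\rho_n)=\int_\Gamma Q\,dS$. By Lemma~\ref{lem-data}(c) and continuity, $\Rule$ and $\Start_n$ vanish everywhere on $\Gamma$, while $\Flag$ does not.

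\smallskip\noindent
\emph{Step 2: shifting a point.}
For every $y\in\Gamma$, there is $y'\in\Gamma$ such that $y'_j=y_{j+L}$ for $0\le j\le L$. To see this, use continuity to choose $y'\in\Gamma$ with $\sum_{j=0}^Ly'_j=\sum_{j=0}^Ly_{j+L}$. If the claim fails for this $y'$, then $y'_i<y_{i+L}$ and $y'_j>y_{j+L}$ for some $i,j\le L$. Take alternatives $a,b,a',b'$ of levels $i,j,i+L,j+L$. Lemma~\ref{lem-curve}(b) gives $\rho_n(a\succ b)>\rho_n(a'\succ b')$, but these numbers are equal by Lemma~\ref{lem-data}(b).

\smallskip\noindent
\emph{Step 3: extracting a computation.}
We construct a computation, with codes $z^t$, scales $s_t$ and budgets $R_t$ as in~\eqref{eq-scales}, where now $z^0=\hat z$ and $s_0=s$. We also construct points $y^t\in\Gamma$ at which
\begin{equation}
\label{eq-invariant}
  E\ne0,\qquad \sigma=s_t,\qquad \zeta_i=s_tz^t_i\quad(1\le i\le K),\qquad \pi=1-R_t .
\end{equation}
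Let $y^0\in\Gamma$ be a point where $\Flag\ne0$. Since $\Start_n$ vanishes there, \eqref{eq-invariant} holds for $t=0$.

Suppose that \eqref{eq-invariant} holds at $y^t$. At this point,
\[
  \sigma^+\le1-y_0\le1-(2y_0-y_5)=R_t+\tfrac72s_t<2R_t ,
\]
because $R_t\ge2Cs_t$. The equation $\Abort=0$ would mean $\sigma^+=2R_t$, so it fails. As $\Rule=0$ and $E\neq0$, some transition $e$ satisfies (S1)--(S5) at $y^t$. Put $z^{t+1}=U_ez^t$. By~(S2), $\sigma^+$ is the positive number $s_{t+1}$ defined in~\eqref{eq-scales}. By~(S3) and $\bar\zeta_i^+\ge0$, no coordinate of $z^{t+1}$ exceeds $1$. Together with~(S1), this shows that $e$ is enabled and that $z^{t+1}$ is a code of the next configuration. By~(S4), $E^+=(s_{t+1}/s_t)^4E\ne0$. By~(S5), $\pi^+=1-R_t+Cs_t=1-R_{t+1}$. Hence the point $y^{t+1}$ obtained from $y^t$ by Step~2 satisfies~\eqref{eq-invariant}. This proves the first claim of the proposition.

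\smallskip\noindent
\emph{Step 4: recurrence.}
Now let $(u,\nu)$ be a representation of $\rho_n$. Take two alternatives $a\ne b$ of the same level, with $u_a\ge u_b$. Both are chosen from $\{a,b\}$ with probability $\frac12$. So
\[
  \tfrac12=\rho_n(b\succ a)\le\Prob(\varepsilon_b>\varepsilon_a)=\tfrac12-\tfrac12\Prob(\varepsilon_a=\varepsilon_b),
\]
and $\nu$ is atomless. We may therefore use the curve from the last sentence of Lemma~\ref{lem-curve}. Let $-v_j$ be the utility of a fixed alternative of level $j$. Since $\sigma>0$ at $y^t$, there is $x_t\in\R$ with $y^t_j=F(x_t+v_j)$ for all $j$. Moreover,
\[
  y_0^{t+1}=y_L^t\ge y^t_0+s_t>y_0^t .
\]
Thus $v_L>v_0$, and the sequence $x_t$ is strictly increasing.

Suppose that the computation of Step~3 is not recurrent. By~\eqref{eq-recurrent}, $R_t$ tends to some $R_\infty>0$, and $s_t\to0$. By~(S4), the difference $y_5^t-y_0^t=w_0+\cdots+w_4$ is a fixed multiple of $s_t$. Consequently,
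\[
  F(x_t+v_0)=y_0^t=1-R_t-\tfrac72s_t+(y_5^t-y_0^t)\ \longrightarrow\ 1-R_\infty<1 .
\]
So $x_t$ has a finite limit $x_\infty$. For large $t$, we have $x_t+v_L\ge x_\infty+v_0\ge x_{t+2}+v_0$. This gives $y_0^{t+1}=F(x_t+v_L)\ge y_0^{t+2}$, a contradiction.
\end{proof}

\section{The Undecidability Results}
\label{sec-results}

We apply the construction to the two machines of Proposition~\ref{prop-machines}. Let $N_0$ be the larger of the two values of $(r+1)(d+1)$. By Propositions~\ref{prop-complete} and~\ref{prop-sound}, for $\M_1$ we have $\rho_n\in\I_N$ exactly when there is a recurrent computation on input $n$. Every computation of $\M_2$ is recurrent, so for $\M_2$ the following are equivalent:
\begin{itemize}
\item there is a computation on input $n$;
\item $\rho_n$ has a representation with $u_a=-\lev(a)$ and a continuous positive density with exponential tails;
\item $\rho_n\in\I_N$;
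\item $\rho_n\in\overline\I_N$.
\end{itemize}
The matching upper bounds are proved in Appendix~\ref{app-upper}. This yields the main theorem.

\begin{theorem}
\label{thm-main}
For every fixed $N\ge N_0$, deciding whether a rational stochastic choice function belongs to $\I_N$ is $\Sigma_1^1$-complete, and deciding whether it belongs to $\overline\I_N$ is $\Pi_1^0$-complete. Both lower bounds hold for functions with positive entries.
\end{theorem}

The equivalences for $\M_2$ also show that the usual regularity assumptions do not restore decidability.

\begin{corollary}
Let $N\ge N_0$, and let $\mathcal{C}$ be any class of probability measures on $\R$ that contains all measures with a continuous positive density with exponential tails. It is undecidable whether a rational stochastic choice function on $N$ alternatives has a representation $(u,\nu)$ with $\nu\in\mathcal{C}$. This remains true if $u$ is required to be a certain fixed integer vector.
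\end{corollary}

Finally, we consider characterizations in the style of Falmagne's theorem. Recall that an expansion of the real field is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals \cite{vdD}. Examples are the real field itself and the real field with the exponential function \cite{Wilkie}.

\begin{corollary}
For $N\ge N_0$, neither $\I_N$ nor $\overline\I_N$ is definable in an o-minimal expansion of the real field, even with arbitrary real parameters. In particular, neither set is semialgebraic. Furthermore, $\I_N$ is not the set of common solutions of a recursively enumerable family of first-order conditions over the real field with rational parameters.
\end{corollary}
\begin{proof}
Let $\Phi$ be the polynomial map of Lemma~\ref{lem-data}(a) for $\M_2$. If one of the two sets were definable, its preimage under $\Phi$ would be a finite union of points and intervals. It would then contain either all or none of the points $3^{-n}$ with $n$ large. So the set of inputs on which $\M_2$ has a computation would be finite or cofinite, which is false. A family as in the last claim would make membership of rational vectors in $\I_N$ a $\Pi_1^0$ property, by the decidability of the theory of the real field. This contradicts Theorem~\ref{thm-main}.
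\end{proof}

\section{Conclusions}

Consistency with the i.i.d.\ random utility model cannot be decided, and cannot be expressed by finitely many polynomial conditions, already for a fixed finite set of alternatives. Approximate testing remains possible, since the distance to the model can be computed to any precision (Appendix~\ref{app-upper}). We leave two questions open. The first is the least number of alternatives for which the problem is undecidable. The second is whether shape restrictions make it decidable. Our densities oscillate, so the proof does not apply to unimodal or log-concave shocks.

\begin{thebibliography}{99}\small

\bibitem{BP} S.~Barber\`a and P.~K. Pattanaik. Falmagne and the rationalizability of stochastic choices in terms of random orderings. \emph{Econometrica}, 54:707--715, 1986.

\bibitem{BM} H.~D. Block and J.~Marschak. Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press, 1960.

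\bibitem{CK} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. In \emph{ICALP 2025}, LIPIcs 334, 2025.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{Falmagne} J.-C. Falmagne. A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology}, 18:52--72, 1978.

\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{Journal of the ACM}, 33:224--248, 1986.

\bibitem{HN} H.~Hatami and S.~Norine. Undecidability of linear inequalities in graph homomorphism densities. \emph{Journal of the American Mathematical Society}, 24:547--565, 2011.

\bibitem{KS} Y.~Kitamura and J.~Stoye. Nonparametric analysis of random utility models. \emph{Econometrica}, 86:1883--1909, 2018.

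\bibitem{Krener} A.~J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM Journal on Control}, 12:43--52, 1974.

\bibitem{LSz} L.~Lov\'asz and B.~Szegedy. Finitely forcible graphons. \emph{Journal of Combinatorial Theory, Series B}, 101:269--301, 2011.

\bibitem{LS} R.~D. Luce and P.~Suppes. Preference, utility, and subjective probability. In \emph{Handbook of Mathematical Psychology}, volume~III. Wiley, 1965.

\bibitem{Manski} C.~F. Manski. Maximum score estimation of the stochastic utility model of choice. \emph{Journal of Econometrics}, 3:205--228, 1975.

\bibitem{Mbakop} E.~Mbakop. Identification in some discrete choice models: A computational approach. arXiv:2305.15691, 2023.

\bibitem{McFadden} D.~McFadden. Conditional logit analysis of qualitative choice behavior. In \emph{Frontiers in Econometrics}. Academic Press, 1974.

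\bibitem{MR} D.~McFadden and M.~K. Richter. Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}. Westview Press, 1990.

\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Strzalecki} T.~Strzalecki. \emph{Stochastic Choice Theory}. Cambridge University Press, 2025.

\bibitem{Suck} R.~Suck. Independent random utility representations. \emph{Mathematical Social Sciences}, 43:371--389, 2002.

\bibitem{Thurstone} L.~L. Thurstone. A law of comparative judgment. \emph{Psychological Review}, 34:273--286, 1927.

\bibitem{Wilkie} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society}, 9:1051--1094, 1996.

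\bibitem{Yellott} J.~I. Yellott. The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. \emph{Journal of Mathematical Psychology}, 15:109--144, 1977.

\end{thebibliography}

\appendix

\section{Non-Deterministic Counter Machines}
\label{app-machines}

\begin{proof}[Proof of Proposition~\ref{prop-machines}]
We use that deterministic counter machines compute all partial recursive functions \cite{Minsky}. By Kleene's normal form \cite{Rogers}, there is a decidable predicate $H$ such that the set
\[
  \{n\mid \exists\alpha\in\N^\N\ \forall t\ H(n,\langle\alpha(0),\ldots,\alpha(t)\rangle)\}
\]
is $\Sigma_1^1$-complete. As in \cite{Harel}, the machine $\M_1$ keeps $n$ and the code of a finite sequence in two counters, and it repeats the following loop. It guesses a number by incrementing a counter a non-deterministic number of times, appends this number to the sequence, and evaluates $H$. If the answer is negative, it stops. Otherwise, it passes through its only designated state. A computation is recurrent exactly when it completes the loop infinitely often, and such a computation exists exactly when $n$ belongs to the set above.

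For $\M_2$, take a deterministic counter machine whose halting set is $\Sigma_1^0$-complete, with no transition enabled after halting, and designate all states.
\end{proof}

\section{The Upper Bounds}
\label{app-upper}

\begin{proposition}
For rational stochastic choice functions, membership in $\I_N$ is in $\Sigma_1^1$. The distance to $\I_N$ is computable to any precision, and membership in $\overline\I_N$ is in $\Pi_1^0$.
\end{proposition}
\begin{proof}
A pair $(u,\nu)$ is coded by an element of $\N^\N$ listing rational approximations of $u$ and of the values of the distribution function at rational points. Being a valid code is an arithmetical condition. The event that $a$ is chosen from $M$ is an open subset of $\R^A$. Its probability is the supremum of the probabilities of finite disjoint unions of rational half-open boxes whose closures lie in this set. So being a representation of $\rho$ is arithmetical in the code, and the first claim follows.

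For the other claims, let $p\ge1$. Given $u\in\R^A$ and $x_1,\ldots,x_p\in\R$, draw independent uniform indices $i_a\in\{1,\ldots,p\}$, and choose from each menu uniformly among the maximizers of $u_a+x_{i_a}$. Let $\D_p$ be the set of stochastic choice functions obtained in this way. Each of them is rational and depends only on the weak order of the $Np$ numbers $u_a+x_i$. The possible weak orders can be listed by linear programming, so $\D_p$ is finite and computable from $p$. Moreover, $\D_p\subseteq\I_N$. Indeed, for all sufficiently small $\delta>0$, the function just described is represented by $u$ and the equal mixture $\nu_\delta$ of the uniform distributions on the intervals $[x_i,x_i+\delta]$.

Now let $\rho$ have an atomless representation with distribution function $F$. Choose $x_i$ with $F(x_i)=(i-\frac12)/p$. For small $\delta$, the distribution function of $\nu_\delta$ is uniformly within $1/p$ of $F$. Replace the law of the shocks with $\nu_\delta$, one alternative at a time. Given the other shocks, the event that $a$ is chosen from $M$ restricts the remaining shock to a half-line, or is independent of it. So each replacement changes every choice probability by at most $1/p$, and $\dist(\rho,\D_p)\le N/p$. Functions with atomless representations are dense in $\I_N$. Hence, for every $\rho\in\R^\Omega$,
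\[
  \dist(\rho,\I_N)\ \le\ \dist(\rho,\D_p)\ \le\ \dist(\rho,\I_N)+N/p .
\]
This shows that the distance is computable to any precision, and that $\rho\in\overline\I_N$ if and only if $\dist(\rho,\D_p)\le N/p$ for all $p$.
\end{proof}

\end{document}
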